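# Open waveguide junctions have no trapped modes: Rellich theorems for the Maxwell and Helmholtz equations at all angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Rellich's theorem holds outside any finite union of half-cylinders in $\mathbb R^3$, no two pointing in opposite directions. Nothing is assumed about what the cylinders contain. We then prove that open waveguide networks in a homogeneous background support no square-integrable solution of Maxwell's equations, for any angles, contrast and frequency. This answers a question of Epstein, Mazzeo, Quinn and Vasy. We also treat layered backgrounds, and we prove the conjecture of Al Humaikani, Bonnet-Ben Dhia, Fliss and Hazard on planar junctions with acute angles, together with a three-dimensional version.

## 1. Introduction

### Known results

Rellich [15] proved that a square-integrable solution of $(\Delta+k^2)u=0$, $k>0$, outside a ball vanishes. For scalar equations this was extended to locally perturbed stratified media and straight open guides [17, 12], to straight planar junctions [5], and to cones strictly containing a half-space [4]. Al Humaikani, Bonnet-Ben Dhia, Fliss and Hazard [3] treated planar junctions of stratified media whose branches make angles of at least $\pi/2$. They conjectured that the angle condition is unnecessary, and left three dimensions open.

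A second line of work uses $N$-body commutator methods [10, 14, 1, 16]. With these, Epstein and Mazzeo [8] and Epstein, Mazzeo, Quinn and Vasy [9] prove uniqueness for scalar networks with arbitrary angles. Their arms are smooth and translation invariant, and lie in a single homogeneous background. For Maxwell's equations, [9] assumes that the group and phase velocities of guided modes have the same sign. It explicitly leaves open whether $L^2$ eigenmodes exist at a discrete set of frequencies.

### New results

Let $e_1,\dots,e_N\in\mathbb R^3$ be distinct unit vectors, let $a,k>0$, and put
$$T=\Big\{x:\operatorname{dist}\Big(x,\bigcup_j[0,\infty)e_j\Big)\le a\Big\},\qquad \Omega=\mathbb R^3\setminus T .$$
The set $\Omega$ is connected. Any finite union of bounded sets and half-cylinders of bounded cross-section lies in such a $T$. The tube around $[0,\infty)e_j$ is the $j$th *arm*. Two arms are *opposite* if $e_j=-e_\nu$.

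**Theorem 1.** *Suppose no two arms are opposite. Let $(\Delta+k^2)u=0$ in $\Omega$, and suppose that, as $R\to\infty$,*
$$\int_{\Omega\cap B_R}|u|^2=O(R),\qquad \int_{\Omega\cap\Gamma\cap B_R}|u|^2=o(R) \tag{1}$$
*for every closed cone $\Gamma$ containing none of the $e_j$. Then $u=0$. In particular, every $L^2$ solution vanishes.*

No equation or boundary condition is imposed on $T$. The arms may therefore be periodic, random, metallic or nonlinear, and the theorem applies to each component of an electromagnetic field. Condition (1) allows guided waves that carry power along the arms. So *a guided wave with nonzero exterior field cannot pass through a bend or a Y-junction without radiation*.

The function $e^{ik|x|}/|x|$ shows that $o(R)$ cannot be replaced by $O(R)$. Opposite arms must be excluded: for $\psi\in C_c^\infty(k,\infty)$, the function $\int\psi(s)K_0(\sqrt{s^2-k^2}\,|y|)e^{isz}ds$ is an $L^2$ solution outside a full cylinder. The planar analogue is false, because half-planes carry $L^2$ solutions.

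Now consider
$$\operatorname{curl}E=ik\mu H,\qquad \operatorname{curl}H=-ik\varepsilon E. \tag{2}$$
Call arm $j$ *uniform* if, in its far part $x\cdot e_j>z_0$, the coefficients $\varepsilon,\mu$ are bounded measurable matrices, independent of $x\cdot e_j$, with uniformly positive definite Hermitian parts.

**Theorem 2.** *Let $\varepsilon=\mu=1$ in $\Omega$. Let $\Omega'$ be the union of $\Omega$ with the far parts of some uniform arms, including at least one arm from each opposite pair. If $(E,H)\in L^2(\Omega')$ solves (2) in $\Omega'$, then $E=H=0$ in $\Omega$.*

If all arms are uniform and $\varepsilon,\mu$ are smooth positive scalars, classical unique continuation then makes any $L^2(\mathbb R^3)$ solution vanish identically. So the networks of [9] have no Maxwell eigenmodes at any positive frequency, whatever the group velocities.

The next theorem covers guides on a substrate.

**Theorem 3.** *Suppose all $e_j$ are horizontal and no two are opposite. In $\Omega$, let $\varepsilon,\mu$ be positive step functions of $x_3$ with finitely many steps. Then every $L^2(\Omega)$ solution of (2) in $\Omega$ vanishes.*

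Finally, let $n_1,\dots,n_p$ be unit vectors spanning $\mathbb R^d$, and put $[t]=\max(-a,\min(t,a))$. A *junction coefficient* is a bounded real Borel function of $([x\cdot n_1],\dots,[x\cdot n_p])$. It is constant on each *chamber*, meaning each component of $\{x:|x\cdot n_i|>a\text{ for all }i\}$.

Outside a ball, this class contains every planar junction of finitely many stratified branches, with arbitrary angles and a different medium in each sector. It also contains all media that are constant on the cells of a finite polyhedral partition, and networks of uniform guides on layered substrates.

**Theorem 4.** *Let $\mu,\rho$ be junction coefficients with $\inf\mu>0$ and $\rho>0$ on every chamber. Suppose that $d\le3$ or that $\mu$ is constant. If $u\in L^2\cap H^1_{\rm loc}$ solves $\operatorname{div}(\mu\nabla u)+\rho u=0$ outside a ball, then $u$ vanishes outside some ball.*

With unique continuation, the case $d=2$ proves the conjecture of [3].

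Theorems 1–3 rest on a new separation principle, Proposition 5. The use of analyticity in a Fourier variable and of half-space representations goes back to [17, 4, 3]. Theorem 4 has an independent proof, which adapts the methods of Froese–Herbst [10], Graf [11] and Ito–Skibsted [14]. We do not treat Maxwell's equations with opposite arms in a layered background, nor the existence of scattering solutions.

## 2. Separating the arms

In Sections 2–5 we take $k=1$ and $\hat f(\zeta)=\int e^{-ix\cdot\zeta}f\,dx$. The dot product is bilinear and $|\zeta|$ is the Hermitian length. Let $S$ be the real unit sphere and $Q=\{\zeta\in\mathbb C^3:\zeta\cdot\zeta=1\}$.

Given an axis $e$, write $x=(y,z)$ with $z=x\cdot e$, and $\zeta=(\eta,s)$ with $s=\zeta\cdot e$. A tilde denotes the Fourier transform in $z$ alone. Put $w_\pm=\eta_1\pm i\eta_2$, and let $w^{[m]}$ be $w_+^m$ for $m\ge0$ and $w_-^{|m|}$ for $m<0$.

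Suppose $\Phi(\cdot,s)=\sum c_{pq}(s)w_+^pw_-^q$ is entire in $\eta$. Since $w_+w_-=1-s^2$ on $Q$,
$$\Phi=\sum_{m\in\mathbb Z}\Phi_m(s)w^{[m]}\ \text{ on }Q,\qquad \Phi_m=\sum_{p-q=m}c_{pq}(s)(1-s^2)^{\min(p,q)} .$$
If $|\Phi(\eta,s)|\le Be^{C|\eta|}$, Cauchy's estimates give $|c_{pq}|\le BA^{p+q}/(p!\,q!)$ with $A=A(C)$. Hence
$$|\Phi_m(s)|\le B\,\frac{A^{|m|}}{|m|!}\,e^{2A(1+|s|)}. \tag{3}$$

Call $\Phi$ *admissible* for $e$ if it is of one of two types. Each type comes with an arc $\gamma$ from $-1$ to $1$.

* **Type I.** $\Phi$ is measurable, defined for a.e. real $s$ and entire in $\eta$. It satisfies $|\Phi|\le\omega(s)e^{C(|\eta|+|s|)}$ with $\omega\in L^2(\mathbb R)$. Here $\gamma=[-1,1]$.
* **Type II.** $\Phi$ is holomorphic on $\mathbb C^2\times\{\operatorname{Im}s<0\}$ and $|\Phi|\le C\frac{|1-s^2|}{|\operatorname{Im}s|}e^{C(|\eta|+|s|)}$. Here $\gamma$ is the lower unit semicircle, on which the fraction equals $2$.

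For a polynomial $\phi$ set
$$\langle\Phi,\phi\rangle=\int_\gamma\int_0^{2\pi}(\Phi\phi)\big(\sqrt{1-s^2}\cos\theta,\sqrt{1-s^2}\sin\theta,s\big)\,d\theta\,ds .$$
This equals $\int_S\Phi\phi\,d\sigma$ for type I. By Cauchy's theorem, the same holds on either arc when $\Phi$ is entire.

**Proposition 5.** *Let $e_1,\dots,e_N$ be pairwise non-parallel and let $\Phi_j$ be admissible for $e_j$. Suppose $\sum_j\langle\Phi_j,\phi\rangle=0$ for every polynomial $\phi$.*

*(a) There are entire functions $g_j$ on $\mathbb C^3$ with $\sum g_j=0$ and $\Phi_{j,m}=g_{j,m}$ a.e. on $\gamma$, for all $j,m$. Coefficients with index $j$ are taken about $e_j$.*

*(b) Suppose also that $\Phi_{j,m}=g_{j,m}$ a.e. on $\mathbb R$ whenever $\Phi_j$ has type I. Then there are compactly supported $c_j\in L^2(\mathbb R^3)$ with $\sum c_j=0$ and $\hat c_j=g_j$ on $Q$.*

### An uncertainty principle for spherical harmonics

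Let $\mathcal H_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$, with the norm of $L^2(S,d\sigma/4\pi)$. For an orthonormal basis $Y_m$, the addition theorem gives $\sum_m|Y_m(\zeta)|^2=(2\ell+1)P_\ell(|\zeta|^2)$ on $Q$. The Legendre polynomial satisfies $t^\ell\le P_\ell(t)\le(2t)^\ell$ for $t\ge1$. By homogeneity and continuity,
$$|h(\zeta)|\le(3|\zeta|)^\ell\|h\|\qquad(h\in\mathcal H_\ell,\ \zeta\in\mathbb C^3). \tag{4}$$
Suppose $g=\sum g^\ell$, with $g^\ell\in\mathcal H_\ell$, converges locally uniformly. By Schur orthogonality, the mean of $|g|^2$ over the $SO(3)$-orbit of $\zeta\in Q$ is $\sum P_\ell(|\zeta|^2)\|g^\ell\|^2$. Therefore
$$\tau^\ell\|g^\ell\|\le\max\{|g(\zeta)|:\zeta\in Q,\ |\zeta|=\tau\}\qquad(\tau\ge1). \tag{5}$$
Let $\Pi^j_m$ be the projection onto the $m$th Fourier mode for rotations about $e_j$.

**Lemma 6.** *There are $\delta,C,\ell_0>0$, depending only on the axes, such that if $\ell\ge\ell_0$, $h_j\in\mathcal H_\ell$ and $\sum h_j=0$, then*
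$$\max_j\|h_j\|\le C^\ell\max_j\max_{\delta\ell<|m|\le\ell}\|\Pi_m^jh_j\| .$$

*Proof.* Let $\mathcal N=\{\xi+i\xi':\xi,\xi'\text{ orthonormal in }\mathbb R^3\}\cong SO(3)$, and let $|\cdot|_{\mathcal N}$ be the maximum norm on $\mathcal N$. By (4), and by (5) with $\tau\to\infty$,
$$\|h\|\le|h|_{\mathcal N}\le5^\ell\|h\|\qquad(h\in\mathcal H_\ell).$$

Put $M=\lfloor\delta\ell\rfloor$ and $h_j'=\sum_{|m|>M}\Pi^j_mh_j$. On $\mathcal N$ we have $w_+w_-=-s^2$, so $\Pi_m^jh_j$ is a multiple of $w^{[m]}s^{\ell-|m|}$ there. Hence
$$h_j=(\zeta\cdot e_j)^{\ell-M}p_j+h'_j\quad\text{on }\mathcal N,$$
where $p_j$ is a polynomial of degree at most $M$.

For $\zeta=\xi+i\xi'\in\mathcal N$, the number $|\zeta\cdot e|$ is the length of the projection of $e$ on $\operatorname{span}(\xi,\xi')$. For each $j$, some plane contains $e_j$ and no other axis. This is where three dimensions are needed. So there are $0<\theta_0<\theta_1<1$ and nonempty open sets $O_j\subset\mathcal N$ on which $|\zeta\cdot e_j|\ge\theta_1$ and $|\zeta\cdot e_\nu|\le\theta_0$ for $\nu\ne j$.

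In Euler angles, $p_j$ is a trigonometric polynomial of degree at most $M$ in each variable. The maximum of a trigonometric polynomial of degree $M$ is at most $K_I^M$ times its maximum on an interval $I$ [6, §5.1]. Thus $|p_j|_{\mathcal N}\le K^M\sup_{O_j}|p_j|$, with $K$ depending only on the axes.

Choose $j$ maximizing $|p_j|_{\mathcal N}$, and use $\sum h_\nu=0$ on $O_j$. This gives
$$\big(K^{-M}\theta_1^{\ell-M}-N\theta_0^{\ell-M}\big)|p_j|_{\mathcal N}\le\sum_\nu|h'_\nu|_{\mathcal N}.$$
For small $\delta$ and large $\ell$, the bracket is at least $C^{-\ell}$. Since $|h_\nu|_{\mathcal N}\le|p_j|_{\mathcal N}+|h_\nu'|_{\mathcal N}$, the lemma follows. ∎

### Proof of Proposition 5(a)

Define $g_j^\ell\in\mathcal H_\ell$ by $\int_Sg_j^\ell\phi\,d\sigma=\langle\Phi_j,\phi\rangle$ for $\phi\in\mathcal H_\ell$. Then $\sum_jg_j^\ell=0$.

If $\phi$ has azimuthal order $-m$, only $\Phi_{j,m}w^{[m]}$ contributes to $\langle\Phi_j,\phi\rangle$. So (3) and (4) give $\|\Pi^j_mg_j^\ell\|\le C^{\ell+1}/|m|!$. Since $1/|m|!\le e^\ell\ell^{-|m|}$, Lemma 6 yields
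$$b_\ell:=\max_j\|g_j^\ell\|\le C^\ell\ell^{-\delta\ell}\qquad(\ell\ge\ell_0).$$
By (4), $g_j=\sum_\ell g_j^\ell$ is entire.

Every polynomial agrees on $Q$ with a harmonic one, so $\langle\Phi_j-g_j,\phi\rangle=0$ for all polynomials $\phi$. Taking $\phi=w^{[-m]}p(s)$ gives
$$\int_\gamma(\Phi_{j,m}-g_{j,m})(1-s^2)^{|m|}p(s)\,ds=0 .$$
Polynomials in $s$ are dense in $C(\gamma)$ for both arcs. This proves (a).

### Proof of Proposition 5(b)

We first show that $g_j$ has exponential type. Let $\mathfrak m(t)=\max_\ell b_\ell t^\ell$. By (4), $|\Pi_m^jg_j(\zeta)|\le2\mathfrak m(6|\zeta|)$. Also $\Pi_m^jg_j=g_{j,m}(s)w^{[m]}$ on $Q$.

Fix $\tau\ge2$ and put $\psi(s)=(2\tau)^{|m|}g_{j,m}(s)$. For $|s|\le2\tau$, the points of $Q$ over $s$ with $w_+=2\tau$ or $w_-=2\tau$ have $|\zeta|\le4\tau$. Hence
$$|\psi(s)|\le2\mathfrak m(24\tau)\qquad(|s|\le2\tau). \tag{6}$$

Let $I=[-\tau,\tau]$ for type I and $I=[-\tau,\tau]-i$ for type II. In both cases $g_{j,m}=\Phi_{j,m}$ a.e. on $I$; for type II this follows by analytic continuation from $\gamma$. Let $\Lambda\ge\max(1,\ell_0)$, $\ell\ge\Lambda\tau$ and $\delta\ell<|m|\le\ell$. By (3),
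$$\frac1\tau\int_I|\psi|\,|ds|\le Ce^{C\tau}\frac{(2A\tau)^{|m|}}{|m|!}\le C^\ell\Lambda^{-\delta\ell}, \tag{7}$$
with constants independent of $\Lambda,\tau,\ell,m$.

There are absolute constants $C$ and $\beta\in(0,1)$ such that
$$\max_{|s|\le\tau}|\psi|\le C\Big(\frac1\tau\int_I|\psi|\,|ds|\Big)^\beta\Big(\max_{|s|\le2\tau}|\psi|\Big)^{1-\beta}. \tag{8}$$
To see this, apply the two-constants theorem in $\{|s|<2\tau\}\setminus I$ to the primitive of $\psi$ vanishing at the midpoint of $I$. The harmonic measure of $I$ is bounded below on $|s|\le3\tau/2$. Cauchy's estimate for the derivative then gives (8).

If $|\zeta|=\tau$, then $|s|\le\tau$ and $|w_\pm|\le2\tau$. So (5)–(8) give
$$\tau^\ell\|\Pi^j_mg_j^\ell\|\le C^\ell\Lambda^{-\beta\delta\ell}\,\mathfrak m(24\tau)^{1-\beta}.$$
Applying Lemma 6 again,
$$b_\ell(24\tau)^\ell\le(C\Lambda^{-\beta\delta})^\ell\,\mathfrak m(24\tau)^{1-\beta}\qquad(\ell\ge\Lambda\tau).$$

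Fix $\Lambda$ with $C\Lambda^{-\beta\delta}\le1$. Whenever $t\ge48$ and $\mathfrak m(t)>1$, every index attaining the maximum $\mathfrak m(t)$ is then less than $\Lambda t$. Thus $(\log\mathfrak m)'(t)\le\Lambda$ for almost all such $t$. It follows that $\mathfrak m(t)\le Ce^{\Lambda t}$, and so $b_\ell\le C(e\Lambda/\ell)^\ell$.

Let $\mathsf j_\ell$ be the spherical Bessel function, and set
$$c_j(x)=1_{|x|<R}\sum_\ell\frac{i^\ell}{N_\ell}\,\mathsf j_\ell(|x|)\,g_j^\ell(x/|x|),\qquad N_\ell=4\pi\int_0^R\mathsf j_\ell(r)^2r^2dr .$$
The $\ell$th term has $L^2$ norm at most $b_\ell N_\ell^{-1/2}$. As $\ell\to\infty$, $\mathsf j_\ell(r)\sim r^\ell/(2\ell+1)!!$ uniformly on $(0,R]$. So the series converges in $L^2$ when $R$ is large. The Funk–Hecke formula gives $\hat c_j=g_j$ on $S$, hence on $Q$. Finally $\sum c_j=0$, because $\sum_jg_j^\ell=0$. ∎

## 3. Proof of Theorem 1

**Step 1: sources.** Let $v=\chi u$, where $\chi$ has bounded derivatives, vanishes within distance $1$ of $T$, and equals $1$ beyond distance $2$. By interior estimates, all derivatives of $v$ satisfy (1).

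Using a partition of unity, write $(\Delta+1)v=\sum f_j$. Here $f_j$ is supported in a half-cylinder $\{|y|\le b,\ z\ge-b\}$ about $e_j$, and its derivatives satisfy (1). In particular $\int_{z<R}|f_j|=O(R)$, so
$$\int|f_j|e^{-tz}dx\le Ce^{bt}(1+1/t)\qquad(t>0).$$
Put $q(\zeta)=\prod_j(1-(\zeta\cdot e_j)^2)$. Then $\Phi_j=q\hat f_j$ is admissible of type II.

**Step 2: the far fields cancel.** For a polynomial $\phi$, let $\Psi(x)=\int_Se^{-ix\cdot\xi}q\phi\,d\sigma$. It solves the Helmholtz equation. Since $q$ is even, stationary phase gives
$$|\Psi|+|\nabla\Psi|\le C\big(q(x/|x|)\,|x|^{-1}+|x|^{-2}\big).$$
Deform the $s$-integral defining $\Psi$ to the semicircle. Fubini's theorem then gives $\langle\Phi_j,\phi\rangle=\int f_j\Psi$, with absolute convergence.

Let $\chi_R$ be a standard cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Then
$$\sum_j\langle\Phi_j,\phi\rangle=\lim_{R\to\infty}\int v\,[\Delta,\chi_R]\Psi .$$
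The last integral is at most $CR^{-1/2}\|(q(x/|x|)+R^{-1})v\|_{L^2(B_{2R})}$ in modulus. This tends to $0$ by (1), because $q(e_j)=0$. So both parts of Proposition 5 apply.

**Step 3: removing the sources.** Put $h_j=q(D)f_j-c_j$, where $D=-i\nabla$. Enlarge $b$ so that the half-cylinder contains its support. For $\operatorname{Im}s<0$, the function $\hat h_j(\cdot,s)$ vanishes on the smooth conic $\eta\cdot\eta=1-s^2$. Thus $\hat h_j/(1-\zeta\cdot\zeta)$ is holomorphic for $\operatorname{Im}s<0$.

We use two standard facts.

* If $h$ has compact support and $\hat h/P$ is entire, for a polynomial $P$, then $P(D)w=h$ has a solution supported in the convex hull of $\operatorname{supp}h$ [13, Theorem 7.3.2].
* For $w$ supported in $|y|\le b$, one has $\|w\|\le C_b\|(\Delta_y+\lambda)w\|$ uniformly in $\lambda\in\mathbb C$ (Hörmander's inequality [13, §10.3]).

They give a holomorphic family $w_s$, supported in $|y|\le b$, with
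$$(\Delta_y+1-s^2)w_s=\tilde h_j(\cdot,s),\qquad\|w_s\|\le C_b\|\tilde h_j(\cdot,s)\|.$$
By the Paley–Wiener theorem, $w_s=\tilde u_j(\cdot,s)$ for a function $u_j$ supported in the half-cylinder. It satisfies
$$(\Delta+1)u_j=h_j,\qquad\|e^{-tz}u_j\|\le C_b\|e^{-tz}h_j\|\quad(t>0).$$
Taking $t=1/R$ shows that $u_j$ satisfies (1).

Hence $w=q(D)v-\sum u_j$ solves the Helmholtz equation on all of $\mathbb R^3$ and satisfies (1). By the Agmon–Hörmander theorems [13, Theorems 7.1.27–28], the first bound implies $w=\int_Se^{ix\cdot\xi}\psi\,d\sigma$ with $\psi\in L^2(S)$. They also show that, for a circular cone $\Gamma$, the quantity $R^{-1}\int_{\Gamma\cap B_R}|w|^2$ tends to a positive multiple of $\int_{S\cap\Gamma}(|\psi(\xi)|^2+|\psi(-\xi)|^2)\,d\sigma$. So $w=0$.

**Step 4: conclusion.** After enlarging $a$, we have
$$\prod_j(\partial_{e_j}+i)(\partial_{e_j}-i)\,u=0\quad\text{in }\Omega,$$
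and all derivatives of $u$ satisfy (1). Suppose a Helmholtz solution $u'$ satisfies (1) and $(\partial_{e_j}\pm i)u'=0$. No arm has direction $-e_j$, so $\Omega$ contains a half-cylinder with that direction. There $|u'|$ is constant along lines parallel to the axis. By (1), $u'$ vanishes in this half-cylinder, and hence in $\Omega$ by analyticity.

Removing the factors one at a time gives $u=0$. By analyticity, this also holds in the original $\Omega$. ∎

## 4. Proof of Theorem 2

We use the Luzin–Privalov theorem [7, Ch. 8]: a meromorphic function in a half-plane or half-strip vanishes identically if it has nontangential limit zero on a boundary set of positive measure.

From each opposite pair, keep only the direction of a uniform arm included in $\Omega'$. Call that axis *double*, and the other axes *single*. The axes $e_j$ are now pairwise non-parallel.

**Step 1: sources.** Put $\mathcal M(E,H)=(i\operatorname{curl}H,-i\operatorname{curl}E)$ and $\mathcal D=-(\mathcal M+1+\nabla\operatorname{div})$. Then $\mathcal D(\mathcal M-1)=\Delta+1$.

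Let $U=\chi\,(E,H)$, where $\chi$ has bounded gradient, vanishes near $\mathbb R^3\setminus\Omega'$, and equals $1$ beyond distance $1$ from that set. Enlarging $a$ and $z_0$, we can write
$$(\mathcal M-1)U=\sum_jJ_j,\qquad J_j\in L^2(\mathbb R^3).$$
Here $J_j$ is supported in the cylinder $B\times\mathbb R$ about $e_j$, where $B=\{|y|\le a\}$. On a single axis, $J_j=0$ for $z<-a$. On a double axis,
$$J_j=V(y)U\quad\text{for }z>z_0,\qquad V=\operatorname{diag}(\varepsilon,\mu)-1,\quad V=0\text{ outside }B. \tag{9}$$

Let $f_j=\mathcal DJ_j$. The components of $\Phi_j=\hat f_j$ are admissible of type I, and $\sum\hat f_j=(1-|\xi|^2)\hat U$. The map $r\mapsto\hat f_j(r\,\cdot)\in L^2(S)$ is continuous, because $d\sigma=ds\,d\theta$ and dilations act continuously on $L^2(\mathbb R;L^2(B))$. Since $\hat U\in L^2$, it follows that $\sum\hat f_j=0$ on $S$.

Proposition 5(a) gives entire $g_j$ with $\Phi_{j,m}=g_{j,m}$ a.e. on $(-1,1)$. Our main task is to prove
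$$\Phi_{j,m}=g_{j,m}\quad\text{a.e. on }\mathbb R. \tag{10}$$
On a single axis, $\Phi_{j,m}$ is the boundary value of a holomorphic function in the lower half-plane, so (10) follows from Luzin–Privalov. Steps 2–5 treat a double axis.

**Step 2: splitting the field.** Define $c_j$ by $\hat c_j(\zeta)=\lambda\,g_j(\lambda\zeta)$, where $\lambda=e^{1-\zeta\cdot\zeta}$. This entire function has Gaussian decay in every strip $|\operatorname{Im}\zeta|\le C$. So $c_j$ decays faster than every exponential. Also $\sum c_j=0$, and $\hat c_j=g_j$ on $Q$. Set
$$\hat U_j=\frac{\hat f_j-\hat c_j}{1-|\xi|^2}. \tag{11}$$

We claim that $\hat U_j\in L^2$. This is clear away from $S$. Near a point of $S\setminus\{\pm e_j\}$, the numerator vanishes on the circle $|\eta|=\sqrt{1-s^2}$ for a.e. $s$. Its $\eta$-gradient is $O(1+\omega(s))$, so $\hat U_j=O(1+\omega(s))$ there. Near $\pm e_j$, use $\hat U_j=\hat U-\sum_{\nu\ne j}\hat U_\nu$. Thus
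$$U=\sum U_j,\qquad U_j\in L^2,\qquad(\Delta+1)U_j=f_j-c_j .$$

**Step 3: the field of the other arms.** Fix a double axis $j$, and put $W=1_{z>z_0}\sum_{\nu\ne j}U_\nu$ on $B\times\mathbb R$. We claim that the $L^2(B)$-valued function $\tilde W(s)$ continues holomorphically from the lower half-plane to
$$\{|\operatorname{Re}s|>s_1,\ \operatorname{Im}s<\delta_1\}\quad\text{for some }0<s_1<1,\ \delta_1>0. \tag{12}$$

For $\nu\ne j$, write $e_j=\cos\theta\,e_\nu+\sin\theta\,n$, with $n\perp e_\nu$ a unit vector and $\sin\theta>0$. Put $t=x\cdot n-a-1$. Then $f_\nu=0$ for $t>-1$. We may assume $B\times(z_0,\infty)\subset\{t>0\}$.

Let $v(\xi',t)$ and $c(\xi',t)$ be the Fourier transforms of $U_\nu$ and $c_\nu$ along $n^\perp$. They satisfy
$$v''+(1-|\xi'|^2)v=-c\qquad(t>-1).$$
For $|\xi'|>2$, cut off near $t=-1$ and convolve with the decaying fundamental solution. This gives
$$\int_0^\infty e^{2t}|v|^2dt\le C\int_{-1}^\infty(|v|^2+e^{2t}|c|^2)\,dt .$$
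For $|\xi'|<2$, put $\varkappa^2=1-|\xi'|^2$. The particular solution $-\int_t^\infty\varkappa^{-1}\sin(\varkappa(t'-t))\,c(\xi',t')\,dt'$ is uniformly $O(e^{-t})$. The rest of $v$ is a square-integrable homogeneous solution. It therefore vanishes for $|\xi'|<1$ and is a decaying exponential for $|\xi'|>1$.

Consequently, for $t>0$,
$$U_\nu=U_\nu^0+\int_{1<|\xi'|<2}A(\xi')\,e^{ix\cdot\xi'-t\sqrt{|\xi'|^2-1}}\,d\xi',\qquad e^tU_\nu^0\in L^2,\quad A\in L^2 .$$
The contribution of $U^0_\nu$ to $\tilde W$ is holomorphic for $\operatorname{Im}s<\sin\theta$. The contribution of the integral is a Cauchy integral, holomorphic off the compact set
$$\big\{\xi'\cdot e_j+i\sin\theta\sqrt{|\xi'|^2-1}:1\le|\xi'|\le2\big\}.$$
This set meets $\mathbb R$ only in $[-|\cos\theta|,|\cos\theta|]$. This proves (12).

**Step 4: the cross-section problem.** Let $\mathcal O$ be the right half-plane, slit vertically downward from $1$. Let $\kappa(s)=\sqrt{s^2-1}$ on $\mathcal O$, positive for $s>1$. Then $\Psi_s=-\frac1{2\pi}K_0(\kappa|y|)$ is a holomorphic family of fundamental solutions of $\Delta_y+1-s^2$.

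Write $\mathcal M_s,\mathcal D_s$ for $\mathcal M,\mathcal D$ with $\partial_z$ replaced by $is$. Define
$$G(s)h=(\Psi_s*\mathcal D_sh)|_B,\qquad h\in L^2(B;\mathbb C^6).$$
Locally, convolution with $\Psi_s$ gains two derivatives and convolution with $\Psi_s-\Psi_{s'}$ gains four. Also $\mathcal D_s-\mathcal D_{s'}$ has order one. So $G$ is a holomorphic family of bounded operators, and $G(s)-G(s')$ is compact.

For real $s>1$, $G(s)$ is the compression of $(\mathcal M_s-1)^{-1}$ to $B$. The symbol of $\mathcal M$ is Hermitian with eigenvalues $0,\pm|\xi|$. Hence, as $s\to\infty$,
$$(\mathcal M_s-1)^{-1}=-P_s+O(1/s)\quad\text{on }L^2(\mathbb R^2),$$
where $P_s$ is an orthogonal projection.

Relative to $\operatorname{ran}P_s\oplus\ker P_s$, the operator $1+VP_s$ is triangular, with diagonal blocks $P_s(1+V)P_s$ and $1$. It is uniformly invertible because $1+V$ is coercive. So $1-V(\mathcal M_s-1)^{-1}$ is invertible for large $s$. Since $V$ vanishes outside $B$, so is $1-VG(s)$ on $L^2(B)$. By the analytic Fredholm theorem, $(1-VG(s))^{-1}$ is meromorphic on $\mathcal O$.

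**Step 5: passing the point $s=1$.** For a.e. $s>0$,
$$\tilde U_j=G(s)\tilde J_j-\Psi_s*\tilde c_j\quad\text{on }B. \tag{13}$$
For $s>1$ this is immediate. For $0<s<1$, apply $\Psi_s*$ to $(\Delta_y+1-s^2)(\chi_R\tilde U_j)$. The commutator term is $O(R^{-1/2})$ on $B$, since $\tilde U_j(\cdot,s)\in L^2$ and $|\Psi_s|+|\nabla\Psi_s|=O(|y|^{-1/2})$.

By (9), $J_j-VU_j=Y+VW$, where $Y\in L^2$ is supported in $z\le z_0$. Together with (13), this gives
$$\tilde J_j=(1-VG(s))^{-1}\big(\tilde Y+V\tilde W-V\,\Psi_s*\tilde c_j\big)\qquad\text{for a.e. }s>0 .$$
The function $\tilde Y$ is a nontangential boundary value from the upper half-plane. By Steps 3 and 4, $\tilde J_j$ is therefore, a.e. on $(s_1,\infty)$, the boundary value of a meromorphic function in the half-strip $\{\operatorname{Re}s>s_1,\ 0<\operatorname{Im}s<\delta_1\}$.

The same holds for $\Phi_{j,m}$, which is obtained from $\tilde J_j(\cdot,s)$ by an entire family of bounded linear maps. It agrees with the entire function $g_{j,m}$ on $(s_1,1)$. By Luzin–Privalov, they agree a.e. on $(1,\infty)$. For negative $s$, repeat the argument in the left half-plane slit downward from $-1$. This proves (10).

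**Step 6: conclusion.** Proposition 5(b) now gives compactly supported $c_j$. Use these in (11). As in Step 2, $U=\sum U_j$ with $U_j\in L^2$.

By (10), for a.e. real $s$ the numerator in (11) vanishes on the complex conic $\eta\cdot\eta=1-s^2$. By the division theorem quoted in Section 3, $\tilde U_j(\cdot,s)$ is supported in a disc independent of $s$. So $U$ vanishes outside a finite union of cylinders. By analyticity, $E=H=0$ in $\Omega$. ∎

## 5. Proof of Theorem 3

Absorb $k$ into $\varepsilon,\mu$, and dilate so that $\varepsilon\mu\ge1$ in the two unbounded layers. Cut the field off near $T$ and enlarge $a$. Then, in all of $\mathbb R^3$, the field solves the layered Maxwell system with a source $\sum J_j$, where $J_j\in L^2$ is supported in arm $j$. We may assume all interfaces lie in $|x_3|<a$.

Take the horizontal Fourier transform, with variable $\xi'=(\xi_1,\xi_2)$. Put
$$Y=(Y_1,Y_2)=(\xi_1\hat E_2-\xi_2\hat E_1,\ \xi_1\hat H_1+\xi_2\hat H_2).$$
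Eliminating $\hat H_3$ gives
$$\partial_3Y=\begin{pmatrix}0&-i\mu\\ i(\xi'\cdot\xi'/\mu-\varepsilon)&0\end{pmatrix}Y+\sum_jS_j .$$
Here $S_j$ is linear in $\hat J_j$, with coefficients polynomial in $\xi'$ and bounded in $x_3$.

The fundamental matrix $\mathcal W(x_3,\xi')$, normalized at $x_3=0$, is entire in $\xi'$. Gronwall's inequality for $((1+|\xi'|)Y_1,Y_2)$ gives $\|\mathcal W^{\pm1}\|\le Ce^{C|\xi'|}$ on $|x_3|\le a$. Set
$$\Phi_j(\xi')=\int_{-a}^a\mathcal W^{-1}S_j\,dx_3,\qquad\text{so that}\qquad\sum_j\Phi_j=\big[\mathcal W^{-1}Y\big]_{x_3=-a}^{x_3=a}.$$
For $|\xi'|<1$, homogeneous solutions oscillate in the unbounded layers. Since $Y$ is square integrable in $x_3$, it vanishes for $|x_3|\ge a$. So $\sum\Phi_j=0$ a.e. on the unit disc.

Regard $\Phi_j$ as a function of $\zeta$ that does not depend on $\zeta_3$. It is admissible of type I for $e_j$, and it is a boundary value from $\operatorname{Im}s<0$. Moreover $\sum\Phi_j=0$ a.e. on $S$. Proposition 5(a) and Luzin–Privalov give
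$$\Phi_j(\xi')=g_j\big(\xi',\sqrt{1-|\xi'|^2}\big)\quad\text{for a.e. }\xi'\in\mathbb R^2,$$
with either choice of the root. Hence $\sum\Phi_j=0$ a.e. on $\mathbb R^2$.

Thus, for $|x_3|\ge a$, $Y$ agrees with a single global solution of the homogeneous system, which is then square integrable. Such a solution is zero unless $-|\xi'|^2$ is an eigenvalue of the self-adjoint operator $-\mu\partial_3\mu^{-1}\partial_3-\varepsilon\mu$ on $L^2(\mathbb R,\mu^{-1}dx_3)$. There are only countably many eigenvalues. So $Y=0$ for $|x_3|\ge a$ and a.e. $\xi'$.

The symmetry $(E,H,\varepsilon,\mu)\mapsto(H,-E,\mu,\varepsilon)$ gives the same conclusion for the other two horizontal components. By (2), the whole field vanishes for $|x_3|>a$.

Within each layer the original field is analytic. If it vanishes locally on one side of an interface, it solves the constant-coefficient system of the other side across that interface, so it vanishes on both sides. Since $\Omega$ is connected, the field vanishes in $\Omega$. ∎

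## 6. Proof of Theorem 4

We may assume $u$ is real. We argue by induction on $d$, and write $dm=\mu\,dx$ and $\Delta_\mu=\mu^{-1}\operatorname{div}\mu\nabla$.

### Radial functions adapted to the medium

Call a smooth function $\psi$, defined for large $|x|$, *adapted* if $n_i\cdot\nabla\psi=0$ on $\{|x\cdot n_i|<2a\}$ for every $i$. Derivatives and smooth functions of adapted functions are adapted. The flow of $\nabla\psi$ preserves each $[x\cdot n_i]$, and hence $\mu$ and $\rho$. So these coefficients behave as constants in integrations by parts along $\nabla\psi$.

We use a version of Graf's construction [11]. Let $\mathcal L$ be the family of intersections of the hyperplanes $n_i^\perp$, including $\mathbb R^d$. For $X\in\mathcal L$, let $P_X$ be the orthogonal projection onto $X$, and let $\sigma_X=\Lambda^{\operatorname{codim}X}$ with $\Lambda$ large.

Let $M$ be the function $\max_Xt_X$ on $\mathbb R^{\mathcal L}$, mollified by a probability density supported in $(-\frac12,\frac12)^{\mathcal L}$. It is convex, nondecreasing in each variable, and satisfies $M(t+c\mathbf 1)=M(t)+c$. Near $t$ it depends only on the *active* variables, those with $t_X\ge\max t-1$. For $R\ge2a$ and large $|x|$, define
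$$r_R^2=R^2M\big((|P_Xx|^2/R^2+\sigma_X)_X\big),\qquad r_*=M\big((|P_Xx|+\sigma_X)_X\big).$$

**Lemma 7.** *Let $r$ be $r_R$ or $r_*$, and let $Z=r\nabla r$, also viewed as a derivation. Then $r$ is adapted, $r-|x|$ and $\operatorname{div}Z$ are bounded, $DZ=\frac12\operatorname{Hess}r^2\ge0$, and*
$$|\nabla r|^2=1+O(1/r),\qquad Z|\nabla r|^2=O(1/r).$$
*Moreover $\Delta^2r_*^2=O(1/r_*)$, and $|\Delta^2r_R^2|\le CR^{-2}$ with $C$ independent of $R$. For fixed $R$, the function $r_R-|x|$ and its gradient tend to $0$ at infinity.*

*Proof.* Convexity follows from the properties of $M$.

Put $L=R$ for $r_R$ and $L=|x|^{1/2}$ for $r_*$. Let $X$ be active at $x$. Comparison with $\mathbb R^d$ gives $\operatorname{dist}(x,X)^2\le2\sigma_XL^2$. If $Y=X\cap n_i^\perp\ne X$, comparison with $Y$ gives
$$\frac{(x\cdot P_Xn_i)^2}{|P_Xn_i|^2}=|P_Xx|^2-|P_Yx|^2\ge\tfrac12(\Lambda-2)\sigma_XL^2 .$$
For large $\Lambda$, these inequalities imply $|x\cdot n_i|\ge L$. So where $|x\cdot n_i|<2a$, every active $X$ lies in $n_i^\perp$. Hence $r$ is adapted.

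Next, $r_R^2=|x|^2+R^2b(x/R)$ with $b=M((\sigma_X-\operatorname{dist}(x,X)^2)_X)$. The distances to active subspaces are bounded, so all functions $\partial^\alpha(x\cdot\nabla)^lb$ are bounded. This gives the estimates for $r_R$.

Similarly, $r_*=|x|+b_*$ with $b_*=M((\sigma_X-d_X)_X)$ and $d_X=|x|-|P_Xx|$. For active $X$ we have $\partial^\alpha d_X=O(|x|^{-|\alpha|/2})$ and $x\cdot\nabla d_X=d_X$. Thus $\partial^\alpha(x\cdot\nabla)^lb_*=O(|x|^{-|\alpha|/2})$. The estimates for $r_*$ follow, using
$$|\nabla r_*|^2=1+2|x|^{-1}x\cdot\nabla b_*+|\nabla b_*|^2,\qquad Z=x+O(|x|^{1/2}).\qquad∎$$

### A weighted virial inequality

Let $F=F(r)$ satisfy $F'>0$, with $F'$, $rF''$ and $r^2F'''$ bounded. Suppose $e^Fu\in L^2$. Caccioppoli's inequality then gives $e^F\nabla u\in L^2$ near infinity. Let $\chi(r)$ vanish for $r\le r_0$ and equal $1$ for $r\ge r_0+1$, with $r_0$ large. Put
$$v=e^F\chi u,\qquad\gamma=F'/r,\qquad A=Z+\tfrac12\operatorname{div}Z,\qquad h=e^F(2\nabla\chi\cdot\nabla u+u\Delta\chi).$$
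Then
$$\Delta_\mu v+\big(\rho/\mu+|\nabla F|^2-Z\gamma\big)v-2\gamma Av=h. \tag{14}$$
Multiplying by $-Av$ and integrating gives
$$\int\Big[DZ(\nabla v,\nabla v)+2\gamma(Av)^2+\Theta v^2\Big]dm\le-\int hAv\,dm, \tag{15}$$
where
$$\Theta=\tfrac12Z|\nabla F|^2-\tfrac12Z^2\gamma-\tfrac18\Delta^2r^2 .$$

Here is the justification for rough coefficients. First let $v\in H^1$ have compact support, with $\Delta_\mu v\in L^2$. Let $v_t$ be its composition with the flow of $Z$. Then
$$\int(|\nabla v_t|^2-|\nabla v|^2)\,dm\ge-2\int(v_t-v)\Delta_\mu v\,dm .$$
Both sides vanish and are differentiable at $t=0$. For the left side, change variables and use the invariance of $\mu$. The two derivatives must agree, so
$$-\int Zv\,\Delta_\mu v\,dm=\int\big[DZ(\nabla v,\nabla v)-\tfrac12\operatorname{div}Z\,|\nabla v|^2\big]dm .$$
All other integrations by parts are along gradients of adapted functions, or use the weak definition of $\Delta_\mu$.

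In general, cut off at $r\sim R'$. The extra source term is $O(1/R')\,e^F(|u|+|\nabla u|)$, while the coefficients of $A$ are $O(R')$ there. The error therefore tends to $0$, and Fatou's lemma gives (15).

### Superexponential decay implies vanishing

Suppose $e^{\alpha|x|}u\in L^2$ for every $\alpha$. Take $r=r_*$ and $F=\alpha(r-2\sqrt r)$ with $\alpha\ge1$. By Lemma 7,
$$\Theta=rF'F''|\nabla r|^4+O(\alpha^2/r)\ge\tfrac14\alpha^2r^{-1/2},\qquad\gamma\ge\frac{\alpha}{2r}$$
for $r\ge r_0$, with $r_0$ independent of $\alpha$. So (15) gives
$$\alpha^3\int r^{-1/2}v^2\,dm\le\int rh^2\,dm\le Ce^{2F(r_0+1)}.$$
Letting $\alpha\to\infty$ shows that $u=0$ for $r>r_0+1$.

### Finite decay rates are impossible

It remains to exclude $\alpha:=\sup\{\beta\ge0:e^{\beta|x|}u\in L^2\}<\infty$. Take $r=r_{2a}$ and
$$F_j=\max(\alpha-1/j,0)\,r+\frac{2r}{j(1+\epsilon_jr)} .$$
Then $e^{F_j}u\in L^2$. Choose $\epsilon_j>0$ so small that $N_j=\|e^{F_j}\chi u\|\to\infty$. The functions $v_j=e^{F_j}\chi u/N_j$ have norm one and are bounded in $H^1$. They tend to $0$ in $H^1$ of every bounded set.

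Replace $r_{2a}$ by another $r_R$, keeping $N_j$. By Lemma 7, this changes $v_j$ by $o(1)$ in $H^1$. For these weights,
$$\Theta\ge-CR^{-2}-C_R(1/j+1/r),$$
and the normalized right side of (15) tends to $0$. Writing $Z_R=r_R\nabla r_R$, we obtain
$$\limsup_j\int DZ_R(\nabla v_j,\nabla v_j)\,dx\le CR^{-2}\qquad\text{for every }R\ge2a. \tag{16}$$

For $R=2a$, (15) also bounds $\int\gamma(Av_j)^2$. Since $\gamma=O(1/r)$ and $v_j\to0$ locally in $H^1$, we get $\gamma Av_j\to0$ in $L^2$. Then (14) gives
$$\mathcal Pv_j:=\operatorname{div}(\mu\nabla v_j)+(\rho+\alpha^2\mu)v_j\to0\quad\text{in }L^2. \tag{17}$$

We now prove, by induction on $\dim X$, that
$$\int_{\operatorname{dist}(x,X)<K}v_j^2\,dx\to0\qquad\text{for all }X\in\mathcal L,\ K>0. \tag{18}$$
This holds for $X=\{0\}$. For $X=\mathbb R^d$ it contradicts $\|v_j\|=1$, and so completes the proof.

Fix $X\ne\{0\}$. Let $x_0\in X$ satisfy $x_0\cdot n_i\ne0$ for all $n_i\notin X^\perp$. As $t\to\infty$, the translates of $\mu,\rho$ by $tx_0$ become functions $\mu_0,\rho_0$ on $X^\perp$. Only finitely many pairs arise. They are junction coefficients, with $\rho_0>0$ on the chambers.

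The transverse equation
$$\operatorname{div}(\mu_0\nabla w)+(\rho_0+\alpha^2\mu_0)w=0$$
has no nonzero solution in $L^2(X^\perp)\cap H^1_{\rm loc}$. If $X^\perp=\{0\}$, this is because $\rho_0>0$. Otherwise $w$ has compact support, by the induction on $d$, and vanishes by unique continuation. Unique continuation is classical in dimension one and for constant $\mu_0$. In dimension two it holds for bounded measurable coefficients [2].

Let $I\subset X$ be a unit cube and $2I$ its double. Let $B_L$ denote balls in $X^\perp$, and let $\mathcal P_0$ be $\mathcal P$ with coefficients $\mu_0,\rho_0$. For every $K,\epsilon>0$ there is $L\ge K$ such that, for all $v\in H^1$ with $\mathcal P_0v\in L^2$,
$$\int_{I\times B_K}v^2\le\epsilon\int_{2I\times B_L}v^2+L\int_{2I\times B_L}\big(|P_X\nabla v|^2+|\mathcal P_0v|^2\big). \tag{19}$$
Otherwise, take counterexamples with $L\to\infty$ and left side equal to $1$. By Caccioppoli's inequality and compactness, a subsequence converges locally in $L^2$, and weakly in $H^1$, to a nonzero solution of $\mathcal P_0w=0$. This limit is independent of the $X$ variable and square integrable on $X^\perp$, which is impossible.

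Choose one $L$ for all the transverse pairs, fix $R\ge2a$, and tile $X$ by unit cubes. Call $I$ *good* if $|x\cdot n_i|>2\Lambda^dR$ on $2I\times B_L$ for every $n_i\notin X^\perp$.

On a good box, $\mathcal P$ is one of the operators $\mathcal P_0$. Every subspace active for $r_R$ contains $X$ there, since it lies within distance $2\Lambda^dR$ of $x$. So $r_R^2-|x|^2$ is locally invariant along $X$. Together with $DZ_R\ge0$, this gives $DZ_R\ge P_X$ on good boxes.

The other boxes lie within bounded distance of the smaller subspaces $X\cap n_i^\perp$. By induction, the mass of $v_j$ on their union tends to $0$. Summing (19) over the good cubes and using (16) and (17), we get
$$\limsup_j\int_{\operatorname{dist}(x,X)<K}v_j^2\le2^d\big(\epsilon+CLR^{-2}\big).$$
Since $L$ does not depend on $R$, we may let $R\to\infty$ and then $\epsilon\to0$. This proves (18), and with it Theorem 4. ∎
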